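\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithmic}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Qna}{Q^{\mathrm{na}}}

\begin{document}
\title{Metric $1$-median selection: Tight query complexity for every approximation ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given oracle access to an $n$-point metric, we seek a point of least total distance to the others. We determine the deterministic query complexity of this problem, up to an absolute constant factor, for every approximation ratio. For all integers $2\le h\le\log_2 n$ and all $\epsilon\in[0,2]$, both of which may depend on $n$, ratio $2h-\epsilon$ takes $\Theta(n^{1+1/h}+(\epsilon n)^{1+1/(h-1)})$ adaptive queries and $\Theta(n^{1+1/h}+\epsilon\, n^{1+1/(h-1)})$ nonadaptive ones. The same bounds hold for time. We also show that the optimal ratio for metric $k$-median with $O(n^{1+\gamma})$ deterministic queries is $2\lceil1/\gamma\rceil$, as an infimum, for all constants $\gamma\in(0,1)$ and all $k=O(n^\gamma/\log^2n)$.
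\end{abstract}

\section{Introduction}

An instance of {\sc metric $1$-median} is a metric on $n$ points, and the goal is a point whose total distance to the others is smallest. With randomness, $O(n/\epsilon^2)$ time suffices for a $(1+\epsilon)$-approximation~\cite{Ind99}. All algorithms in this paper are deterministic.

For each constant integer $h\ge2$, ratio $2h$ is achievable in $O(n^{1+1/h})$ time~\cite{Cha13,Wu14,Cha15}. Extending the case $h=2$~\cite{Cha17}, Chang~\cite{Cha18} proves that $o(n^{1+1/(h-1)})$ queries cannot give ratio $2h-\epsilon$ when $h$ and $\epsilon>0$ are constants. For growing $h$, his bound loses a factor of $h$ and requires $h=o(n^{1/(h-1)})$. In~\cite{Cha16} he obtains ratio $2h$, for growing $h$, with $O(n^{1+1/h})$ queries and $O(hn^{1+1/h})$ time. That paper points out the remaining gap of about $h$ in the query complexity, and asks whether $O(n\log n)$ time permits ratio $o(\log n)$. Finally, $O(n)$ queries force ratio $\Omega(\log n)$, and $o(n)$ queries cannot give ratio $O(\log n)$~\cite{Cha22}.

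This paper determines the whole tradeoff. Let $Q(n,c)$ be the least number of queries that guarantees ratio $c$ on $n$ points, and let $\Qna(n,c)$ be the same for nonadaptive algorithms. Write $\lg$ for $\log_2$. Theorem~\ref{main} says that
\begin{eqnarray}
Q(n,2h-\epsilon)&=&\Theta\left(n^{1+1/h}+(\epsilon n)^{1+1/(h-1)}\right),\label{eq:ad}\\
\Qna(n,2h-\epsilon)&=&\Theta\left(n^{1+1/h}+\epsilon\cdot n^{1+1/(h-1)}\right)\label{eq:na}
\end{eqnarray}
for \emph{all} integers $2\le h\le\lg n$ and \emph{all} $\epsilon\in[0,2]$, with absolute hidden constants. The remaining ratios cost $\Theta(n^2)$ queries for $c\le2$ and $\Theta((n/c)\lg(2n/c))$ for $\lg n\le c<n-1$. Every bound is attained in time proportional to the number of queries.

The main theorem of~\cite{Cha18} follows from equation~(\ref{eq:ad}) with constant $h$ and $\epsilon$. Beyond that case, we remove both the factor of $h$ and the hypothesis on $h$, and we find the optimal dependence on $\epsilon$, which requires new algorithms. Adaptivity, useless for constant ratios, turns out to save a polynomial factor: ratio $4-n^{-1/4}$ takes $\Theta(n^{3/2})$ queries in two rounds but $\Theta(n^{7/4})$ in one. Moreover, the best ratio in $O(n\log n)$ time is $(2+o(1))\lg n/\lg\lg n$, which answers the question in~\cite{Cha16}.

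We also extend the exact ratios of~\cite{Cha18} to {\sc metric $k$-median}. Here Guha et al.~\cite{GMMMO03} give a polylogarithmic ratio in $\tilde O(nk)$ time. Costa and Farokhnejad~\cite{CF25} improve it to $O(\log(n/k))$ and prove a lower bound of $\Omega(\log n/(\log k+\log\log n))$. We show that each constant ratio in $(2h,2h+2)$ takes $\Omega(n^{1+1/h}+nk)$ and $O(n^{1+1/h}+nk\lg^2n)$ queries. This upper bound concerns queries only, and we do not know whether its factor of $\lg^2n$ is needed.

The proof of equation~(\ref{eq:ad}) has the following steps:
\begin{enumerate}[(i)]
\item\label{it:adv} Answer queries by shortest paths in a graph with a virtual hub. The edge from a point to the hub gets longer as the point's degree grows.
\item Show that few points are close to any given point unless the hub is used.
\item\label{it:plant} Turn the hub into a rarely queried point, and compare that point with the algorithm's output.
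\item\label{it:relay} Give a fast procedure that bounds average distances from above by routing through a prescribed set of points.
\item\label{it:gain} Gain $\epsilon$ in the ratio by either favoring or avoiding a set of about $\epsilon n$ points.
\end{enumerate}

Our adversary builds on that of~\cite{Cha18}. From it we take the freezing of shortest paths, the reserved set $S$ and the discount of $1/2$ on early queries to $S$. Related adversaries appear in~\cite{BEF23,CF25} for clustering and in~\cite{EMN25} for the average distance. The main change is that a linear price replaces the degree threshold of~\cite{Cha18}. The total price then depends only on the number of queries, and not on how they are spread. Item~(\ref{it:relay}) adapts the digit-by-digit routing of~\cite{Cha16}. Our query bounds for $c\ge\lg n$ are quantitative forms of the two reductions in~\cite{Cha22}.

Sec.~\ref{sec:def} fixes notation. Sec.~\ref{sec:lb} proves the lower bounds, covering items~(\ref{it:adv})--(\ref{it:plant}). Sec.~\ref{sec:ub} covers items~(\ref{it:relay})--(\ref{it:gain}) and ends with the main theorem. Sec.~\ref{sec:k} treats $k$-median.

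\section{Definitions}\label{sec:def}

Let $n\ge8$, $[n]=\{1,2,\ldots,n\}$ and $\mathbb N=\{0,1,\ldots\}$. For a metric $d$ on $[n]$ and a nonempty $F\subseteq[n]$, put
$$d(v,F)=\min_{u\in F}d(v,u),\qquad \cost(F)=\sum_{v\in[n]}d(v,F),\qquad \OPT_k=\min_{|F|\le k}\cost(F).$$
Write $\cost(z)$ for $\cost(\{z\})$. An algorithm for {\sc metric $k$-median} is $c$-approximate if, for every metric, it outputs at most $k$ points of cost at most $c\cdot\OPT_k$.

A $q$-query algorithm is a decision tree of depth at most $q$ whose nodes ask for distances. By cutting it off, we let it stop with an output after at most $q$ queries whatever the answers are. In lower bounds we assume that it asks only about distinct points and never repeats an unordered pair. It is nonadaptive if its queries do not depend on the answers. Time is measured on a real RAM. Hidden constants are absolute except in Sec.~\ref{sec:k}.

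Graphs are undirected and have positive edge lengths. The length of a path $P$ is $w(P)$. The shortest-path distance in a graph $G$ is $d_G$, which may be $\infty$.

The first fact below is folklore. Its inequalities follow from the triangle inequality. For its last claim, put the output of a query-free algorithm far from a tiny cluster that holds all other points.

\begin{fact}\label{fact:basic}
For all $z,p\in[n]$,
$$\cost(z)\le(n-2)\,d(z,p)+\cost(p)\le(n-1)\,\cost(p).$$
So $Q(n,c)=0$ for $c\ge n-1$. For $c<n-1$, we have $Q(n,c)\ge1$.
\end{fact}

The next two facts are used only in Sec.~\ref{sec:k}.

\begin{fact}[\cite{Gon85}]\label{fact:gon}
With $O(nk)$ queries one can find a set $F$ of $k$ points and its radius $\max_v d(v,F)$, such that this radius is at most twice that of any set of $k$ points.
\end{fact}

\begin{fact}[\cite{CKY06}; see {\cite[Lemma~2.1]{CF25}}]\label{fact:proj}
Every nonempty $F\subseteq[n]$ has a subset of at most $k$ points whose cost is at most $\cost(F)+2\,\OPT_k$.
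\end{fact}

\section{Lower bounds}\label{sec:lb}

Fix a $q$-query algorithm $A$ for {\sc metric $1$-median}, an integer $L\ge2$ and a real $\Delta\ge2$. Define
\begin{equation}\label{eq:par}
\begin{gathered}
\beta=\min\{L,\lg\Delta\},\qquad \lambda=\frac{3}{\beta\Delta},\qquad B=L\,2^\beta\Delta^{L-1},\\
K=L^2\Delta,\qquad s=\lfloor 2q/K\rfloor+2.
\end{gathered}
\end{equation}
Since $L\le2^{L-1}$ and $2^\beta\le4^{L-1}$,
\begin{equation}\label{eq:B}
9L^4B\le\left(2^{11}\Delta\right)^{L-1}.
\end{equation}
Assume $s<n$ until Theorem~\ref{thm:ineq}. Put $S=[s]$ and $W=[n]\setminus S$.

The adversary {\sf Adv} in Fig.~\ref{fig:adv} maintains graphs $H^{(i)}$ on $W$. The graph $G^{(i)}$ consists of $H^{(i)}$, an extra vertex $*$ called the \emph{hub}, and, for each $v\in W$, a \emph{spoke} $(*,v)$ of length
$$\frac12+\lambda\deg_{H^{(i)}}(v).$$
Let $H$ and $G$ be the last graphs constructed, and let $z$ be the output of $A$ against {\sf Adv}.

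\begin{figure}[ht]
\begin{algorithmic}[1]
\STATE $H^{(0)}\leftarrow(W,\emptyset)$;
\FOR{$i=1,2,\ldots$, as long as $A$ makes an $i$th query $(a_i,b_i)$}
 \STATE $H^{(i)}\leftarrow H^{(i-1)}$;
 \IF{$a_i,b_i\in W$}
  \STATE Let $P_i$ be a shortest $a_i$-$b_i$ path in $G^{(i-1)}$;
  \STATE If $P_i$ has a subpath $(u,*,v)$, add to $H^{(i)}$ an edge $(u,v)$ as long as that subpath;
  \STATE Answer $\min\{w(P_i),L\}$;
 \ELSIF{some point of $\{a_i,b_i\}\cap S$ occurs in at most $K$ of the first $i$ queries}
  \STATE Answer $L-1/2$ and call the pair $\{a_i,b_i\}$ \emph{discounted};
 \ELSE
  \STATE Answer $L$;
 \ENDIF
\ENDFOR
\end{algorithmic}
\caption{The adversary {\sf Adv}}\label{fig:adv}
\end{figure}

Call a graph \emph{graded} if the edges at each vertex can be numbered $0,1,2,\ldots$ so that edge number $j$ has length at least $1+\lambda j$. An edge may have different numbers at its two ends.

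\begin{lemma}\label{lem:mono}
$H$ is a simple graded graph with at most $q$ edges. Whenever $a_i,b_i\in W$,
$$d_H(a_i,b_i)\le w(P_i)\le d_G(a_i,b_i).$$
\end{lemma}
\begin{proof}
A shortest path is simple, so line~6 adds at most one edge, and $u\ne v$. An earlier edge $(u,v)$ would have been added when both degrees were smaller. It would be shorter than $(u,*,v)$, contradicting the choice of $P_i$. Numbering the edges at each vertex in order of insertion shows that $H$ is graded.

By line~6, $H^{(i)}$ has an $a_i$-$b_i$ path of length $w(P_i)$, which gives the first inequality. If $G^{(i)}\neq G^{(i-1)}$, then we have added an edge as long as an existing path between its ends and lengthened two spokes. So distances never decrease, which gives the second inequality.
\end{proof}

\subsection{Balls in a graded graph}

A graded graph may have large degrees. Nevertheless, its balls grow roughly as if all degrees were at most $\Delta$.

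\begin{lemma}\label{lem:ball}
Let $u$ be a vertex of a graded graph. At most $B$ vertices are at distance less than $L$ from $u$, and at most $B/\Delta$ are at distance less than $L-1$.
\end{lemma}
\begin{proof}
As $1/(1-e^{-y})\le1+1/y$ for $y>0$,
$$\sum_{j\in\mathbb N}2^{-\beta\lambda j}=\frac1{1-2^{-3/\Delta}}\le1+\frac{\Delta}{3\ln2}\le\Delta.$$
Let $x\in\{L-1,L\}$. A path from $u$ with $i$ edges is determined by the numbers $j_1,\ldots,j_i$ that its edges have at the vertices they leave. Its length is at least $i+\lambda(j_1+\cdots+j_i)$. If this is less than $x$, then $0\le i\le x-1$. For each such $i$, the number of these paths is at most
$$\sum_{j_1,\ldots,j_i\in\mathbb N}2^{\beta(x-i-\lambda(j_1+\cdots+j_i))}\le2^{\beta(x-i)}\Delta^i\le2^\beta\Delta^{x-1},$$
where the last step uses $2^\beta\le\Delta$. Now sum over the at most $L$ values of $i$.
\end{proof}

\subsection{Turning the hub into a point}

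Since $s-1>2q/K$, some $\alpha\in S\setminus\{z\}$ occurs in fewer than $K$ queries. All these queries are discounted. Define
\begin{eqnarray*}
U&=&\{u\in W\mid u=z\text{ or $A$ queried }(\alpha,u)\},\\
Z&=&\{v\in W\mid d_H(u,v)<L-1\text{ for some }u\in U\}.
\end{eqnarray*}
By Lemma~\ref{lem:ball},
\begin{equation}\label{eq:Z}
|Z|\le(K+1)B/\Delta\le2L^2B.
\end{equation}
Obtain a graph $\mathcal G$ on $[n]$ from $G$ by deleting the spokes to $Z$, renaming the hub as $\alpha$, and adding the points of $S\setminus\{\alpha\}$ as isolated vertices. A simple path from $\alpha$ to $U$ consists of a spoke to $W\setminus Z$ and a path in $H$. Hence
\begin{equation}\label{eq:far}
d_{\mathcal G}(\alpha,u)\ge L-\frac12\qquad\text{for all }u\in U.
\end{equation}
For $x,y\in[n]$, define
$$d(x,y)=\begin{cases}\min\{d_{\mathcal G}(x,y),L-1/2\},&\text{if $\{x,y\}$ is discounted,}\\
\min\{d_{\mathcal G}(x,y),L\},&\text{otherwise.}\end{cases}$$

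\begin{lemma}\label{lem:metric}
$d$ is a metric and agrees with every answer of {\sf Adv}.
\end{lemma}
\begin{proof}
The function $d$ is symmetric and vanishes on the diagonal. Its other values lie in $[1/2,L]$. Take distinct $x,y,v$. If $d(x,y)$ or $d(y,v)$ is at least $L-1/2$, their sum is at least $L\ge d(x,v)$. Otherwise both equal the distances in $\mathcal G$, and their sum is at least $d_{\mathcal G}(x,v)\ge d(x,v)$. So $d$ is a metric.

On $W$ we have $d_G\le d_{\mathcal G}\le d_H$. For a query within $W$, Lemma~\ref{lem:mono} therefore gives $d_{\mathcal G}(a_i,b_i)=w(P_i)$, in agreement with line~7. A query involving $S\setminus\{\alpha\}$ has $d_{\mathcal G}(a_i,b_i)=\infty$, in agreement with lines~9 and~11. Each remaining query joins $\alpha$ to a point of $U$. It is discounted, so its $d$-distance is $L-1/2$ by inequality~(\ref{eq:far}).
\end{proof}

\subsection{Comparing the output with the planted point}

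Put
$$e_1=LB+\frac{K+s}2,\qquad e_2=2\lambda q+Ls+2L^3B.$$

\begin{lemma}\label{lem:costs}
With respect to $d$, we have $\cost(z)\ge Ln-e_1$ and $\cost(\alpha)\le n/2+e_2$.
\end{lemma}
\begin{proof}
Suppose that $z\in S$. Then $z$ is isolated in $\mathcal G$. A discounted pair containing $z$ is among the first $K$ queries involving $z$ or lies within $S$. So $\cost(z)\ge L(n-1)-(K+s)/2\ge Ln-e_1$.

Suppose that $z\in W$. By inequality~(\ref{eq:far}), $d(z,v)\ge L-1/2$ for $v\in S$, and every path from $z$ to $W$ through $\alpha$ has length at least $L$. So $d(z,v)=L$ for each $v\in W$ with $d_H(z,v)\ge L$. Lemma~\ref{lem:ball} gives $\cost(z)\ge Ln-LB-s/2\ge Ln-e_1$.

The degrees in $H$ sum to at most $2q$, so the spokes have total length at most $n/2+2\lambda q$. The points without a spoke lie in $S\cup Z$, and each is within $L$ of $\alpha$. Inequality~(\ref{eq:Z}) completes the proof.
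\end{proof}

\begin{theorem}\label{thm:ineq}
Suppose that a $q$-query algorithm for {\sc metric $1$-median} on $n$ points is $c$-approximate. Then for all integers $L\ge2$ and reals $\Delta\ge2$,
$$c\ \ge\ 2L-34\max\left\{1,\frac L{\lg\Delta}\right\}\frac q{\Delta n}-\frac{(2^{11}\Delta)^{L-1}}n.$$
\end{theorem}
\begin{proof}
By equations~(\ref{eq:par}), $(4L^2+1)s\le10q/\Delta+10L^2$, $K\le LB/2$ and $B\ge8$. Therefore
\begin{eqnarray*}
2e_1+4Le_2&=&8L\lambda q+(4L^2+1)s+K+2LB+8L^4B\\
&\le&\frac{24Lq}{\beta\Delta}+\frac{10q}\Delta+9L^4B
\ \stackrel{\text{(\ref{eq:B})}}{\le}\ \frac{34Lq}{\beta\Delta}+\left(2^{11}\Delta\right)^{L-1}.
\end{eqnarray*}
So it suffices to show $c\ge2L-(2e_1+4Le_2)/n$. If $s\ge n$, the right-hand side is negative. Otherwise, Lemmas~\ref{lem:metric}--\ref{lem:costs} give
$$c\ge\frac{Ln-e_1}{n/2+e_2}=2L-\frac{e_1+2Le_2}{n/2+e_2}\ge2L-\frac{2e_1+4Le_2}n.\qedhere$$
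\end{proof}

\subsection{Choosing the parameters}

We begin with large ratios. The renaming in the next proof comes from~\cite{Cha22}.

\begin{lemma}\label{lem:sub}
If $\lg n\le c<n-1$, then $Q(n,c)=\Omega((n/c)\lg(2n/c))$.
\end{lemma}
\begin{proof}
Let $A$ be a $c$-approximate $q$-query algorithm. Put $x=n/c$ and $m=\max\{2q+1,2^{16}\}$. Fact~\ref{fact:basic} gives $q\ge1$, so $m=O(q)$. As $x\lg(2x)=O(n)$, we may assume $m\le n$.

Define an algorithm $A'$ for metrics $d'$ on $[m]$, whose costs we denote by $\cost'$. It simulates $A$ and renames the points in $A$'s queries and output as $1,2,\ldots$ in order of first appearance. At most $2q+1$ names are used. Let $z$ be its output and $p$ a $1$-median of $d'$. Attach $n-m$ new points to $p$ as leaves at distance $\xi>0$. Up to a permutation of $[n]$, the simulated run is a run of $A$ on this larger metric. Letting $\xi\to0$ yields
$$\cost'(z)+(n-m)\,d'(z,p)\le c\cdot\cost'(p).$$
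Fact~\ref{fact:basic} gives $d'(z,p)\ge(\cost'(z)-\cost'(p))/m$. So $A'$ has ratio at most $c'=1+(c-1)m/n$.

Apply Theorem~\ref{thm:ineq} to $A'$ with $\Delta=32$ and $L=\lfloor(\lg m)/16\rfloor+1\ge2$. As $q\le m/2$ and $\max\{1,L/5\}\le L/2$,
$$\frac mx\ge c'-1\ge2L-\frac{34L}{128}-2\ge\frac L2\ge\frac{\lg m}{32}.$$
In particular $m\ge x/2$, so $m^2\ge2x$. Substituting this back gives $m\ge x\lg(2x)/64$.
\end{proof}

\begin{lemma}\label{lem:even}
For all integers $1\le h\le\lg n$, we have $Q(n,2h)=\Omega(n^{1+1/h})$.
\end{lemma}
\begin{proof}
Let $t=n^{1/h}$ and $q=Q(n,2h)$. If $t<2^{26}$, it suffices that $q\ge Q(n,2\lg n)=\Omega(n)$, which holds by Lemma~\ref{lem:sub}.

Otherwise, take $\Delta=t/2^{13}$, $j=\lceil h/\lg t\rceil$ and $L=h+j$. Then $L\le2h$ and $\lg\Delta\ge(\lg t)/2$, so $\max\{1,L/\lg\Delta\}\le4j$. Also,
$$\left(2^{11}\Delta\right)^{L-1}=(t/4)^{h+j-1}\le(t/4)^h\,t^{h/\lg t}=2^{-h}n\le n.$$
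Theorem~\ref{thm:ineq} gives $2h\ge2h+2j-136jq/(\Delta n)-1$. Hence $q\ge\Delta n/136$.
\end{proof}

\begin{lemma}\label{lem:eps}
For all integers $2\le h\le\lg n$ and all $\epsilon\in[0,2]$,
$$Q(n,2h-\epsilon)=\Omega\left((\epsilon n)^{1+1/(h-1)}\right).$$
\end{lemma}
\begin{proof}
Let $t=(\epsilon n/2)^{1/(h-1)}$ and $q=Q(n,2h-\epsilon)$. We need $q=\Omega(\epsilon nt)$. If $t<2^{h+11}$, then $t^h\le2^{h+11}n$. So $t=O(n^{1/h})$, and Lemma~\ref{lem:even} suffices. Otherwise, take $L=h$ and $\Delta=t/2^{11}\ge2^h$. Theorem~\ref{thm:ineq} gives $2h-\epsilon\ge2h-34q/(\Delta n)-\epsilon/2$. Hence $q\ge\epsilon n\Delta/68$.
\end{proof}

\subsection{Nonadaptive algorithms}

When all queries are known in advance, every edge at a point can be charged for that point's final degree. A large degree at the output then hurts the algorithm more than it helps.

\begin{lemma}\label{lem:nonad}
For all integers $2\le h\le\lg n$ and all $\epsilon\in[0,2]$,
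$$\Qna(n,2h-\epsilon)=\Omega\left(\epsilon\cdot n^{1+1/(h-1)}\right).$$
\end{lemma}
\begin{proof}
Take a nonadaptive $(2h-\epsilon)$-approximate algorithm with $q$ queries, and let $t=n^{1/(h-1)}$. As in the previous proof, we may assume $t\ge2^{h+11}$. Use equations~(\ref{eq:par}) with $L=h$ and $\Delta=t/2^{11}$. Then $\lambda=3/(h\Delta)$, and inequality~(\ref{eq:B}) gives $h^2\Delta\le9h^4B\le n$. We may also assume $q\le n/(8\lambda)$, since otherwise $q=\Omega(nt)$.

In this proof, let $H$ be the graph on $[n]$ formed by the queries. Put $r(v)=1/2+\lambda\deg_H(v)$ and give each edge $(u,v)$ the length $r(u)+r(v)$. Then $H$ is graded. Answer each query $(u,v)$ by $\min\{r(u)+r(v),h+1\}$, and let $z$ be the output. Define
$$\theta=\min\{1,\lambda\deg_H(z)\},\qquad N=\{v\mid d_H(z,v)<h+\theta\}.$$
Each edge at $z$ has length at least $1+\lambda\deg_H(z)$. So if $\lambda\deg_H(z)\ge h$, then $N=\{z\}$. Otherwise $\deg_H(z)\le h\theta/\lambda$, and each point of $N\setminus\{z\}$ is at distance less than $h-1$ from a neighbor of $z$. In both cases Lemma~\ref{lem:ball} gives
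\begin{equation}\label{eq:N}
|N|\le1+\frac{h\theta}\lambda\cdot\frac B\Delta\le1+\frac{\theta n}{27h^2}\le\frac n2.
\end{equation}
So some $\alpha\notin N$ has degree at most $4q/n$, and $r(\alpha)\le1$.

Form $\mathcal G$ from $H$ by joining $\alpha$ to each non-neighbor $v\notin N\cup\{\alpha\}$ with an edge of length $r(v)$. We claim that every edge $(u,v)$ of $H$ is a shortest path in $\mathcal G$. Any other simple $u$-$v$ path has distinct first and last edges. If $\alpha\notin\{u,v\}$, their lengths are at least $r(u)$ and $r(v)$. If $u=\alpha$, their lengths are at least $1/2$ and $1/2+r(v)$, which sum to at least $r(\alpha)+r(v)$. This proves the claim. So the metric $d=\min\{d_{\mathcal G},h+1\}$ agrees with all answers.

No new edge touches $N$, so $d(z,v)\ge h+\theta$ for all $v\notin N$. Hence
\begin{eqnarray*}
\cost(z)&\ge&(h+\theta)n-(h+1)|N|,\\
\cost(\alpha)&\le&n/2+2\lambda q+4q/n+(h+1)|N|,
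\end{eqnarray*}
where the term $4q/n$ pays for the extra $r(\alpha)$ on the edges of $H$ at $\alpha$. Now $\cost(z)\le(2h-\epsilon)\cost(\alpha)$ and $(2h+1)(h+1)\le4h^2$ imply
$$\frac{\epsilon n}2+\theta n\le\frac{12q}\Delta+\frac{8hq}n+4h^2|N|
\stackrel{\text{(\ref{eq:N})}}{\le}\frac{20q+4n}\Delta+\theta n.$$
Lemma~\ref{lem:even} gives $n=O(q)$. So $q=\Omega(\epsilon n\Delta)$.
\end{proof}

\section{Matching algorithms}\label{sec:ub}

For the analysis, fix a $1$-median $p$ of the input. Write $r(v)=d(p,v)$, let $\bar r(X)$ be the average of $r$ over $X$, and put $\mu=\bar r([n])=\OPT_1/n$. We may assume that $n$ exceeds any given absolute constant, since smaller inputs can be solved exactly in $O(1)$ time.

\subsection{Routing through a prescribed set}

\begin{lemma}\label{lem:relay}
Let $X,Y\subseteq[n]$ have sizes $N,M\ge1$, and let $h\ge1$ be an integer. A nonadaptive procedure ${\sf Relay}(X,Y,h)$ computes numbers $\phi(x)$, for $x\in X$, such that
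$$\phi(x)\ge\frac1M\sum_{y\in Y}d(x,y),\qquad
\frac1N\sum_{x\in X}\phi(x)\le(2h-1)\,\bar r(X)+\bar r(Y).$$
It takes $O(NM^{1/h}+M+hN/2^\nu)$ time, where $2^\nu$ is the largest power of two dividing $N$.
\end{lemma}
\begin{proof}
Let $t\ge2$ be the least power of two with $t^h\ge M$, so $t\le2M^{1/h}$. Let $g\ge1$ be least with $t^g\ge M$, and put $\ell=t^{g-1}$. Then $g\le h$ and $\ell\le M\le t\ell$. Write $Y=\{y_0,\ldots,y_{M-1}\}$ and $X=\{x_0,\ldots,x_{N-1}\}$, reading the indices of $x$ modulo $N$. All intervals in this proof consist of integers.

For $a\in[0,N)$, define a random walk as follows. Let $a_0=a$ and $a_i=ta_{i-1}+\sigma_i$ for $1\le i<g$, where the $\sigma_i$ are independent and uniform in $[0,t)$. Then $a_i$ is uniform in $[t^ia,t^ia+t^i)$. With an independent uniform $\sigma\in[0,M)$, put
$$e=(\ell a\bmod N)+(a_{g-1}-\ell a),\qquad j=\left\lfloor\frac{M(e\bmod\ell)+\sigma}\ell\right\rfloor.$$
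Note that $x_e=x_{a_{g-1}}$ and $e\in[0,N+\ell)$. Let $\phi(x_a)$ be the expected $d$-length of the walk $x_{a_0},\ldots,x_{a_{g-1}},y_j$.

For fixed $a$, the number $e$ is uniform on $\ell$ consecutive integers. So $M(e\bmod\ell)+\sigma$ is uniform in $[0,M\ell)$, and $y_j$ is uniform in $Y$. The triangle inequality gives the first claim. If $a$ is uniform, then $a_i$ is uniform in $[0,t^iN)$, so $x_{a_i}$ is uniform in $X$. Bounding each of the $g$ steps $(u,v)$ by $r(u)+r(v)$ gives the second claim.

It remains to compute $\phi$ deterministically. The function $f(b)=\frac1t\sum_{i=0}^{t-1}d(x_b,x_{tb+i})$ has period $N$ and can be tabulated in $O(Nt)$ time. Let $f'(e)$ be the expectation of $d(x_e,y_j)$ over $\sigma$. Given $e$, the index $j$ takes at most $M/\ell+2$ values, each with a probability computable in $O(1)$ time. So $f'$ can be tabulated on $[0,N+\ell)$ in $O((N+\ell)(M/\ell+2))=O(Nt+M)$ time. No other queries are made. For $b\in[0,N)$, define
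\begin{eqnarray*}
\phi_{g-1}(b)&=&\text{the average of $f'$ over }[b,b+\ell),\\
\phi_i(b)&=&\left(\text{the average of $f$ over }[b,b+t^i)\right)+\phi_{i+1}(tb\bmod N),\quad 0\le i<g-1.
\end{eqnarray*}
Then $\phi(x_a)=\phi_0(a)$. With prefix sums, each average takes $O(1)$ time. As $t$ is even, $\phi_i$ is needed only at multiples of $2^{\min\{i,\nu\}}$. That makes $O(N+hN/2^\nu)$ values in all.
\end{proof}

\subsection{Selecting a point}

Each algorithm below gives scores to some points and outputs a point of least score.

\begin{lemma}\label{lem:alg}
Let $2\le h\le\lg n$ be an integer and $\epsilon\in[0,2]$. Ratio $2h-\epsilon$ is achievable in $O(n^{1+1/h}+(\epsilon n)^{1+1/(h-1)})$ time with two rounds of queries, and in $O(n^{1+1/h}+\epsilon\, n^{1+1/(h-1)})$ time nonadaptively.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relay}, the score of a point $x$ will always be at least $\cost(x)/n$. So it suffices to exhibit a set whose average score is at most $(2h-\epsilon)\mu$.

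\begin{enumerate}[{Case}~1:]
\item $h>n^{1/h}$. As $n$ is large, $h\ge3$. Let $N$ be the largest multiple of $2^{\lceil\lg h\rceil}$ not exceeding $n$. Score $[N]$ by ${\sf Relay}([N],[n],h-2)$. Since $N>n-2h$, $h\le\lg n$ and $n$ is large, the average score is at most
$$(2h-5)\frac{n\mu}{n-2h}+\mu\le(2h-2)\mu.$$
The time is $O(n^{1+1/h})$ because $2^\nu\ge h$ and $n^{1/(h-2)}\le h^{2/(h-2)}n^{1/h}\le9n^{1/h}$.

\item $h\le n^{1/h}$ and $\epsilon\ge1/2$. Score all points by ${\sf Relay}([n],[n],h-1)$. The average score is at most $(2h-2)\mu$, and the time is $O(n^{1+1/(h-1)})$.

\item $h\le n^{1/h}$ and $\epsilon<1/2$. Put $m=\lfloor\epsilon n\rfloor+1$ and $\delta=m/n\in(\epsilon,1)$. The adaptive algorithm runs as follows:
\begin{enumerate}[(a)]
\item Compute $\phi={\sf Relay}([n],[n]\setminus[m],h)$. Let $T$ consist of $m$ points with the smallest values of $\phi$, found by linear-time selection.
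\item Compute $\psi={\sf Relay}(T,[m],h-1)$. Give $x\in T$ the score $(1-\delta)\phi(x)+\delta\psi(x)$.
\item Score the other points by ${\sf Relay}([n]\setminus T,[n],h)$.
\end{enumerate}
This takes two rounds and $O(n^{1+1/h}+m^{1+1/(h-1)})$ time.

Suppose that $\bar r(T)>\mu+\mu/(2h-1)$. Then $\bar r([n]\setminus T)\le\mu-\delta\mu/(2h-1)$. So the average score outside $T$ is at most $(2h-\delta)\mu$.

Otherwise, $(2h-3)\,\bar r(T)\le(2h-2)\mu$. The average of $\phi$ over $T$ is at most its average over $[n]$. So the average score in $T$ is at most
\begin{eqnarray*}
&&(1-\delta)\big((2h-1)\mu+\bar r([n]\setminus[m])\big)+\delta\big((2h-2)\mu+\bar r([m])\big)\\
&=&(2h-\delta)\mu.
\end{eqnarray*}

The nonadaptive algorithm takes $T=[m]$, scores $T$ by ${\sf Relay}(T,[n],h-1)$ and keeps step~(c). It takes $O(n^{1+1/h}+mn^{1/(h-1)})$ time. The first alternative above is unchanged. In the second, the average score in $T$ is at most $(2h-1)\mu$.\qedhere
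\end{enumerate}
\end{proof}

For large ratios we follow~\cite{Cha22} and look only at a subset of the points.

\begin{lemma}\label{lem:algsub}
If $\lg n\le c<n-1$, ratio $c$ is achievable nonadaptively in $O((n/c)\lg(2n/c))$ time.
\end{lemma}
\begin{proof}
Let $g\ge1$ be least such that $N=2^g$ satisfies $N\ge2(2g+1)n/c$. Then $N=O((n/c)\lg(2n/c))$. If $N>n$, use Lemma~\ref{lem:alg} with $h=\lfloor(\lg n)/2\rfloor$ and $\epsilon=0$, which takes $O(n)$ time.

Otherwise, score $[N]$ by ${\sf Relay}([N],[N],g)$ in $O(N)$ time. The output $z$ has average distance at most $2g\,\bar r([N])$ to $[N]$. So
$$r(z)\le(2g+1)\,\bar r([N])\le(2g+1)\frac{n\mu}N\le\frac{c\mu}2.$$
By Fact~\ref{fact:basic}, the ratio is at most $c/2+1\le c$.
\end{proof}

\subsection{The complete tradeoff}

The three ranges below cover every ratio that needs any query at all.

\begin{theorem}\label{main}
The following hold for all $n\ge8$, with absolute hidden constants.
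\begin{enumerate}[(i)]
\item If $1\le c\le2$, then $Q(n,c)$ and $\Qna(n,c)$ are $\Theta(n^2)$.
\item For all integers $2\le h\le\lg n$ and all $\epsilon\in[0,2]$,
\begin{eqnarray*}
Q(n,2h-\epsilon)&=&\Theta\left(n^{1+1/h}+(\epsilon n)^{1+1/(h-1)}\right),\\
\Qna(n,2h-\epsilon)&=&\Theta\left(n^{1+1/h}+\epsilon\cdot n^{1+1/(h-1)}\right).
\end{eqnarray*}
\item If $\lg n\le c<n-1$, then $Q(n,c)$ and $\Qna(n,c)$ are $\Theta((n/c)\lg(2n/c))$.
\end{enumerate}
The optimal running times obey the same bounds, and two rounds of queries always suffice.
\end{theorem}
\begin{proof}
Note that $Q\le\Qna$ and that both are nonincreasing in $c$. Item~(i) follows from Lemma~\ref{lem:even} with $h=1$ and the brute-force algorithm. Item~(ii) combines Lemmas~\ref{lem:even}--\ref{lem:nonad} with Lemma~\ref{lem:alg}. Item~(iii) combines Lemmas~\ref{lem:sub} and~\ref{lem:algsub}.
\end{proof}

\begin{corollary}
If $q/n\to\infty$ and $q=n^{1+o(1)}$, the best ratio achievable with $q$ queries, or in $O(q)$ time, is $(2+o(1))\lg n/\lg(q/n)$.
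\end{corollary}
\begin{proof}
By Theorem~\ref{main}(ii) with $\epsilon=0$, the least integer $h$ for which ratio $2h$ fits the budget is $\lg n/(\lg(q/n)\pm O(1))\pm O(1)$. This tends to infinity, and the best ratio lies in $[2h-2,2h]$.
\end{proof}

\section{Extension to metric $k$-median}\label{sec:k}

In this section, $1\le k\le n/2$, and $h\ge2$ and $\eta\in(0,1/2)$ are constants on which hidden constants may depend. Put $g=h-1$ and $\kappa=96g/\eta$.

We shall find a small set $F$ of cost about $2g\cdot\OPT_k$ and then apply Fact~\ref{fact:proj}. As in the successive sampling of Mettu and Plaxton~\cite{MP04}, $F$ is built in phases, each serving a constant fraction of the remaining points. The difficulty is that only about a $1/k$ fraction of all pairs need be close. We locate close pairs by the halving method~\cite{Lit88}; see~\cite{GHP13} for mistake bounds in predicting whether two points share a cluster.

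\subsection{Serving a constant fraction of the points}

Fix a set $R\subseteq[n]$ of size $m$ and thresholds $0<\tau_1<\cdots<\tau_J$. Put
\begin{equation}\label{eq:D}
s=\left\lceil\frac{\eta m}{2k}\right\rceil,\qquad D=\min\left\{m^{1/h},\ \frac{(s/4)^{1/g}}{2\kappa}\right\},
\end{equation}
and assume $D\ge1$. A \emph{packing} is a family of disjoint $s$-element subsets of $R$, called groups, that cover at least $\eta m/2$ points. There are at most $(m+1)^m$ packings. A packing \emph{joins} an ordered pair $(u,v)$ if $u$ and $v$ lie in one group; we allow $u=v$. Its \emph{width} is the largest distance of a pair that it joins. Assume that some packing has width at most $\tau_J$. Let $\tau$ be the least threshold that bounds the width of some packing.

Procedure {\sf Grow} in Fig.~\ref{fig:grow} maintains sets $V_j(v)\subseteq R$ for $v\in R$ and $0\le j\le g$. A point $v$ is \emph{$j$-full} if $|V_j(v)|\ge D^j$. A point is \emph{exhausted} if it has donated at least $\kappa D$ times in line~7. A pair $(u,v)\in R^2$ is \emph{useful} at level $j\in[g]$ if $u$ is not exhausted, $v$ is not $j$-full, and
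$$|V_{j-1}(u)\setminus V_j(v)|\ge D^{j-1}/2.$$

\begin{figure}[ht]
\begin{algorithmic}[1]
\STATE $V_0(v)\leftarrow\{v\}$ and $V_j(v)\leftarrow\emptyset$ for all $v\in R$ and $j\in[g]$;
\STATE $i\leftarrow1$; $\mathcal P\leftarrow$ the set of all packings;
\WHILE{fewer than $\eta m/32$ points are $g$-full}
 \STATE Choose a useful pair $(u,v)$ joined by the most packings in $\mathcal P$;
 \STATE Let $j$ be a level at which it is useful, and query $d(u,v)$;
 \IF{$d(u,v)\le\tau_i$}
  \STATE $V_j(v)\leftarrow V_j(v)\cup V_{j-1}(u)$; we say that $u$ \emph{donates};
 \ELSE
  \STATE Delete from $\mathcal P$ all packings that join $(u,v)$;
  \STATE If $\mathcal P=\emptyset$, increase $i$ by one and reset $\mathcal P$ to the set of all packings;
 \ENDIF
\ENDWHILE
\end{algorithmic}
\caption{Procedure {\sf Grow}}\label{fig:grow}
\end{figure}

\begin{lemma}\label{lem:inv}
At all times:
\begin{enumerate}[(i)]
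\item $\tau_i\le\tau$, and each point of $V_j(v)$ is within distance $j\tau$ of $v$.
\item There have been at most $3gmD$ donations, and at most $\eta m/32$ points are exhausted.
\item For each $j$, each point lies in $V_j(v)$ for at most $(2\kappa D)^j$ points $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
While $\tau_i=\tau$, a packing of width at most $\tau$ is never deleted. So $\tau_i$ never passes $\tau$, and item~(i) follows by induction on $j$.

A donation to $V_j(v)$ adds at least $D^{j-1}/2$ points and occurs only while $|V_j(v)|<D^j$. So each of these $gm$ sets receives at most $2D+1\le3D$ donations. Hence at most $3gm/\kappa=\eta m/32$ points are exhausted.

Each point donates at most $\kappa D+1\le2\kappa D$ times. For $j\ge1$, a point $x$ enters $V_j(v)$ only through a donation by some $u$ with $x\in V_{j-1}(u)$. Item~(iii) follows by induction on $j$.
\end{proof}

The next lemma shows, in particular, that line~4 can always be carried out.

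\begin{lemma}\label{lem:useful}
Whenever line~4 is reached, every packing joins at least $\eta^2m^2/(128k)$ useful pairs.
\end{lemma}
\begin{proof}
At most $\eta m/16$ points are exhausted or $g$-full. So at most $\eta m/(4s)$ groups of the packing contain more than $s/4$ such points. There are at least $\eta m/(4s)$ other groups. Let $C$ be one of them.

Take the least $j$ such that fewer than $3s/4$ points of $C$ are $j$-full. Every point is $0$-full, so $1\le j\le g$. More than $s/4$ points $v\in C$ are not $j$-full; fix one. At least $s/2$ points $u\in C$ are $(j-1)$-full and not exhausted. If $(u,v)$ is not useful for such a $u$, then $|V_{j-1}(u)\cap V_j(v)|>D^{j-1}/2$. But Lemma~\ref{lem:inv}(iii) gives
$$\sum_{u\in R}|V_{j-1}(u)\cap V_j(v)|\le D^j(2\kappa D)^{j-1}.$$
So at most $2D(2\kappa D)^{j-1}\le(2\kappa D)^g\le s/4$ of these $u$ fail. Thus $C$ contains at least $s^2/16$ useful pairs. The packing therefore joins at least $\eta ms/64\ge\eta^2m^2/(128k)$ of them.
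\end{proof}

\begin{lemma}\label{lem:cover}
With $O(m^{1+1/h}+Jkm\lg m)$ queries one can find $F_R,R'\subseteq R$ such that $|F_R|=O(m^{1/h}+k)$, $|R'|\ge\eta m/64$, and $d(v,F_R)\le g\tau$ for all $v\in R'$.
\end{lemma}
\begin{proof}
Run {\sf Grow}. By Lemma~\ref{lem:useful} and averaging over at most $m^2$ pairs, line~9 deletes at least an $\eta^2/(128k)$ fraction of $\mathcal P$. So it runs $O(km\lg m)$ times per threshold. By Lemma~\ref{lem:inv}(ii), line~7 runs $O(m^{1+1/h})$ times. Hence {\sf Grow} halts within the stated number of queries.

At the end, at least $\eta m/32$ points are $g$-full. For each such $v$, a sample of $\lceil m/D^g\rceil$ independent uniform points of $R$ meets $V_g(v)$ with probability at least $1-1/e>1/2$. So some set $F_R$ of at most that size meets $V_g(v)$ for at least $\eta m/64$ points $v$, which form $R'$. Exhaustive search finds $F_R$ without queries. Equations~(\ref{eq:D}) give $m/D^g=O(m^{1/h}+k)$, and Lemma~\ref{lem:inv}(i) bounds the distances.
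\end{proof}

\subsection{The optimal ratio}

\begin{theorem}\label{thm:k}
Fix an integer $h\ge1$ and a constant $c\in(2h,2h+2)$. For all $1\le k\le n/2$, the number of queries needed for a $c$-approximation of {\sc metric $k$-median} is
$$\Omega\left(n^{1+1/h}+nk\right)\qquad\text{and}\qquad O\left(n^{1+1/h}+nk\lg^2n\right)$$
as $n\to\infty$, where the hidden constants depend only on $c$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} For $h=1$, query all pairs. Let $h\ge2$. Fix an optimal solution and let $r(v)$ be the distance from $v$ to it. The radius $\Gamma>0$ found by Fact~\ref{fact:gon} satisfies $\Gamma/2\le\OPT_k\le n\Gamma$. Use the thresholds $\tau_i=(1+\eta)^{i-1}\eta\Gamma/n$, with $J=O(\lg n)$ chosen so that $\tau_J\ge2n\Gamma$.

Start with $R=[n]$ and $F=\emptyset$. While equations~(\ref{eq:D}) give $D\ge1$, apply Lemma~\ref{lem:cover}, add $F_R$ to $F$ and remove $R'$ from $R$. Then add the remaining $O(k)$ points to $F$. Finally, query all distances from $F$ and output its best subset of at most $k$ points. The sizes of $R$ decrease geometrically. So $|F|=O(n^{1/h}+k\lg n)$, and the total number of queries is as claimed.

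Consider a phase that shrinks $|R|$ from $m$ to $m'$. Let $\rho$ be the $\lceil\eta m\rceil$th smallest value of $r$ on $R$. Split the points of $R$ with $r\le\rho$ by their nearest optimal centers, and cut each part into groups of $s$. At most $k(s-1)\le\eta m/2$ points are left over. This gives a packing of width at most $2\rho\le\tau_J$. So Lemma~\ref{lem:cover} does apply, and $\tau\le\tau_1+2(1+\eta)\rho$.

For real $x\in(0,n]$, let $r^\downarrow(x)$ be the $\lceil x\rceil$th largest value of $r$ on $[n]$. More than $(1-\eta)m$ points have $r\ge\rho$. Hence
$$(m-m')\rho\le\int_{m'}^m r^\downarrow((1-\eta)x)\,\mathrm dx.$$
These integrals sum, over all phases, to at most $\OPT_k/(1-\eta)$. Therefore
$$\cost(F)\le gn\tau_1+2g\,\frac{1+\eta}{1-\eta}\,\OPT_k\le2g\left(\eta+\frac{1+\eta}{1-\eta}\right)\OPT_k.$$
By Fact~\ref{fact:proj}, the output costs at most $2\,\OPT_k$ more. Since $2g+2=2h<c$, a small enough $\eta$ gives ratio $c$.

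\emph{Lower bound.} Take a $c$-approximate $q$-query algorithm. Given a metric on $n-k+1$ points, query all distances from one point to get an upper bound $\Lambda$ on the diameter. Add $k-1$ new points, each at distance $2cn\Lambda$ from all others. A $c$-approximate solution must consist of the new points and a $c$-approximate $1$-median of the old ones. So $q+n\ge Q(n-k+1,c)$. Theorem~\ref{main}(ii), with $h+1$ in place of $h$, yields $q=\Omega(n^{1+1/h})$.

The bound $\Omega(nk)$ is known~\cite{GMMMO03,MP04}; we include a short argument. Assume $k\ge3$, and let all points start uncolored. Answer $1/(2cn)$ if the two queried points already have the same color, and answer $1$ otherwise. Right after a point's $(k-2)$th query, give it a color from $[k-1]$ not held by any point with which it has been queried. Suppose that more than $k$ points are uncolored at the end. Give color $k$ to one that is not in the output, and color the others one by one by the same rule. The answers agree with the metric that is $1/(2cn)$ within colors and $1$ across colors. In it the output costs at least $1$ while $\OPT_k\le1/(2c)$, a contradiction. So $2q\ge(n-k)(k-2)$.
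\end{proof}

\begin{corollary}
Let $\gamma\in(0,1)$ be a constant and $1\le k=O(n^\gamma/\lg^2n)$. The infimum of the ratios of deterministic $O(n^{1+\gamma})$-query algorithms for {\sc metric $k$-median} is $2\lceil1/\gamma\rceil$.
\end{corollary}
\begin{proof}
Let $h=\lceil1/\gamma\rceil$, so that $1/h\le\gamma<1/(h-1)$. Apply Theorem~\ref{thm:k} with $h$ for the upper bound and with $h-1$ for the lower bound.
\end{proof}

\end{document}
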